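\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Combinatorial Stokes formulas\\ with fewest label patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\Z_k$-combinatorial Stokes formula of Hanke, Sanyal, Schultz and Ziegler counts $\binom k2^s$ label patterns in dimensions $2s-1$ and $2s$. We give a formula that counts only $\lfloor k^2/4\rfloor^s$ patterns, each with coefficient $\pm1$, and prove that it is optimal in all dimensions exactly if $k$ is even or $k=3$. For every other $k$ we construct an exponentially smaller formula, and we show that at least $(k/3)^{2s}$ patterns are always needed.

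We also extend these formulas, and the resulting Tucker lemmas, to the largest label space on which they can exist. For prime $k$ this answers a challenge posed by the same authors.
\end{abstract}

\section{Introduction}

Fan's lemma \cite{Fan52} strengthens the Borsuk--Ulam theorem by naming a sign pattern, the alternating one, that an antipodal labelling of a sphere cannot avoid. Behind it is a counting identity \cite{Fan67} that compares the patterns on a chain with those on its boundary. For signs in a larger cyclic group, the single pattern is replaced by a list. We ask how short this list can be, and for which labellings such an identity holds.

\subsection{The strongly alternating formula}

Let the vertices of a simplicial complex $X$ carry labels in $\Z_k\times\N$, each consisting of a \emph{sign} and a \emph{color}. The labelling $\ell$ is \emph{admissible} if adjacent vertices of equal color have equal sign. Reading the signs of a simplex in the order of their colors then gives a chain map $h^\ell$ to the standard resolution $S_\bullet$ of $\Z_k$. Hanke, Sanyal, Schultz and Ziegler \cite{HSSZ} observed that every equivariant, augmentation preserving chain map $f$ to the minimal resolution $M_\bullet$ yields a ``Stokes formula'', which says that the composition
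\[
 C_\bullet(X)\ \xrightarrow{\ h^\ell\ }\ S_\bullet\ \xrightarrow{\ f\ }\ M_\bullet
\]
commutes with boundaries. Their main result \cite[Thm.~4.1]{HSSZ} is the formula for one explicit $f$. In dimension $r$ it counts $\binom k2^{\lceil r/2\rceil}$ ``strongly alternating'' patterns, and it implies a $\Z_k$-Tucker lemma \cite[Thm.~5.4]{HSSZ}. They point out that other maps $f$ give other formulas. At the end of \cite[Sect.~5]{HSSZ} they ask for a chain map that also covers the \emph{weakly admissible} labellings of Ziegler \cite{Z}, in which $k$ is prime and no simplex has all $k$ signs in one color.

Fan lemmas for cyclic groups were later applied and refined for hypergraph colorings by Meunier \cite{Meu} and Alishahi \cite{Ali}. Frick and Wellner \cite{FW} found many further families of unavoidable labels for $k=2$, and new combinatorial proofs of Tucker and Dold type theorems appear in \cite{MP,Pra}.

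\subsection{Fewer patterns and more labellings}

Let $\mu_r(k)$ be the least number of patterns that a Stokes formula can have in dimension $r$, and put $s=\lceil r/2\rceil$. Our main result, Theorem~\ref{thm:main}, states that
\[
 (k/3)^{2s}\ \le\ \mu_r(k)\ \le\ \lfloor k^2/4\rfloor^{s},
\]
and that \emph{the upper bound is the exact value for all $r$ if and only if $k$ is even or $k=3$}. The upper bound comes from an explicit ``balanced'' formula. For every $k>2$ it is exponentially shorter than the strongly alternating one, by a factor that approaches $2^s$ for large $k$.

For the remaining $k$ the smallest prime factor $p$ of $k$ enters. We prove
\[
 \mu_r(k)\ \le\ C_k\,(\rho_p k)^r,\qquad\text{where}\quad \rho_p:=\tfrac1p\,\big((p-1)!\big)^{1/(p-1)} .
\]
The numbers $\rho_p$ decrease from $\rho_2=1/2$ to $1/e=0.367\ldots$, so the constant $3$ in the lower bound cannot be replaced by any number below $e$. We do not determine $\mu_r(k)$ exactly for odd $k\ge5$, and we leave open whether $\rho_pk$ is its true growth rate.

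The admissibility hypothesis can be weakened as well. It suffices that no simplex carries, in one color, a full coset of a non-trivial subgroup, and no larger label space is possible (Theorem~\ref{thm:stokes}). For prime $k$ this is weak admissibility.

Several ingredients come from elsewhere. The use of balanced digits to save carries was studied by Diaconis, Shao and Soundararajan \cite{DSS}. Alon's optimality theorem for them \cite{Alon} is essentially the value of $\mu_2(p)$ for odd primes $p$. Cantero-Mor\'an and Medina-Mardones \cite{CM} pass from the standard to the minimal resolution through the boundary of a simplex. We use that route on each coset of a subgroup of prime order, and the words that survive are the colorful partitions of Bukh, Loh and Nivasch \cite{BLN}. Averaging over translates of a join of polygons is the method by which Vu\v ci\'c and \v Zivaljevi\'c \cite{VZ} count Tverberg partitions. The idea of trying a rank estimate was prompted by the preprint \cite{Tv}, which uses one for that counting problem. We know only an excerpt of it, and claim no priority for the method.

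\subsection{Plan}

Section~\ref{sec:basics} sets up the problem and states the main theorem. The balanced formula is constructed in Section~\ref{sec:digits}. In Section~\ref{sec:labels} we extend the class of labellings and derive the Tucker lemma. Section~\ref{sec:rainbow} contains the smaller formulas for odd $k$. The lower bounds, and the proof of the main theorem, are in Section~\ref{sec:lower}.

\section{Stokes formulas revisited}\label{sec:basics}

Let $k\ge2$. We use integer coefficients, write $\Z_k$ additively, and let $g$ denote the operation of adding $1$. In the group ring $\Lambda=\Z[g]/(g^k-1)$ put
\[
 \tau:=g-1,\qquad \sigma:=1+g+\dots+g^{k-1},\qquad
 d_r:=\begin{cases}\tau&\text{for odd }r,\\ \sigma&\text{for even }r.\end{cases}
\]
The minimal resolution has $M_r=\Lambda$, and $M_r\to M_{r-1}$ is multiplication by $d_r$.

The module $S_r$ is the free abelian group on the \emph{words} $[w_0,\dots,w_r]$ with letters in $\Z_k$. Here $g$ acts on all letters at once, and $\dd$ is the alternating sum of the deletions of one letter. We include $S_{-1}=\Z$, spanned by the empty word, so that $\dd\colon S_0\to\Z$ is the augmentation. Concatenation of words satisfies
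\begin{equation}\label{eq:leibniz}
 \dd(xy)=(\dd x)\,y+(-1)^{\text{length of }x}\,x\,(\dd y).
\end{equation}
For cochains $\alpha,\beta$ of degrees $i,j\ge0$, the cup product is $(\alpha\cup\beta)[w_0,\dots,w_{i+j}]=\alpha[w_0,\dots,w_i]\,\beta[w_i,\dots,w_{i+j}]$. It satisfies
\begin{equation}\label{eq:cup}
 (\alpha\cup\beta)\dd=(\alpha\dd)\cup\beta+(-1)^i\,\alpha\cup(\beta\dd).
\end{equation}

\begin{definition}
A \emph{Stokes system} is a sequence of homomorphisms $\phi_r\colon S_r\to\Z$, $r\ge-1$, with $\phi_{-1}=\mathrm{id}$ and
\begin{equation}\label{eq:stokes}
 \phi_{r-1}(\dd x)=\phi_r(d_rx)\qquad\text{for all }x\in S_r,\ r\ge0 .
\end{equation}
Its \emph{patterns} in dimension $r$ are the words on which $\phi_r$ is non-zero. The minimum of their number over all Stokes systems is $\mu_r(k)$.
\end{definition}

The rule $f_r(x)=\sum_{i=0}^{k-1}\phi_r(g^{-i}x)\,g^i$ is a bijection between Stokes systems and augmentation preserving $\Lambda$-chain maps $S_\bullet\to M_\bullet$. So the definition covers all the formulas allowed by the framework of \cite{HSSZ}.

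\begin{theorem}[Number of patterns]\label{thm:main}
Let $p$ be the smallest prime factor of $k$. For $r\ge1$ put $s=\lceil r/2\rceil$.
\begin{enumerate}
\item[(i)] There is a Stokes system with values $0,\pm1$ on words that has $\lfloor k^2/4\rfloor^s$ patterns in each dimension $r$.
\item[(ii)] We have $\mu_r(k)=\lfloor k^2/4\rfloor^s$ for all $r$ if and only if $k$ is even or $k=3$.
\item[(iii)] We have $(k/3)^{2s}\le\mu_r(k)\le C_k(\rho_pk)^r$, where $C_k$ depends only on $k$.
\end{enumerate}
\end{theorem}

The following congruence is the inductive step of \cite[Thm.~5.4]{HSSZ}, adapted to subgroups.

\begin{lemma}\label{lem:cong}
Let $\phi$ be a Stokes system. Let $n$ divide $k$, and put $t=g^{k/n}$ and $N=1+t+\dots+t^{n-1}$. If $r$ is odd and $x\in S_r$, $y\in S_{r-1}$ satisfy $\dd x=(t-1)y$, then
\[
 \phi_r(Nx)\equiv\phi_{r-1}(\sigma y)\pmod n .
\]
\end{lemma}

\begin{proof}
Put $\nu=1+g+\dots+g^{k/n-1}$, so that $\tau\nu=t-1$ and $\nu N=\sigma$. The integers $a_i=\phi_r(t^ix)-\phi_{r-1}(\nu t^iy)$ satisfy
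\[
 a_{i+1}-a_i=\phi_r(\tau\nu t^ix)-\phi_{r-1}(\dd(\nu t^ix))=0
\]
by \eqref{eq:stokes}. Hence $\phi_r(Nx)-\phi_{r-1}(\sigma y)=a_0+\dots+a_{n-1}=na_0$.
\end{proof}

\section{Digits and the balanced formula}\label{sec:digits}

Let $D$ be a set of $k$ consecutive integers containing $0$, and let $\bar a\in D$ represent $a\in\Z_k$. We view $\Z_k$ as the vertex set of a regular $k$-gon. The \emph{route} from $x$ to $y$ takes $\overline{y-x}$ unit steps, backwards if this number is negative. The \emph{carry}
\[
 c[x,y,z]:=\tfrac1k\big(\,\overline{y-x}+\overline{z-y}-\overline{z-x}\,\big)\ \in\ \{0,\pm1\}
\]
is the winding number of the closed walk that follows the routes from $x$ to $y$ and from $y$ to $z$, and then reverses the route from $x$ to $z$.

\begin{definition}[Digit system]
Let $\phi_0[x]$ be $1$ for $x=0$ and $0$ otherwise. Let $\phi_1[x,y]$ be $+1$ if the route from $x$ to $y$ makes the forward step $0\to1$, let it be $-1$ if the route makes the backward step $1\to0$, and let it be $0$ otherwise. For $r\ge0$ put
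\[
 \phi_{r+2}[w_0,\dots,w_{r+2}]:=\phi_r[w_0,\dots,w_r]\cdot c[w_r,w_{r+1},w_{r+2}] .
\]
\end{definition}

\begin{proposition}\label{prop:digits}
This is a Stokes system with values $0,\pm1$ on words. It has exactly $\big(\sum_{a\in D}|a|\big)^{\lceil r/2\rceil}$ patterns in dimension $r$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:stokes} is clear for $r=0$. The number $\phi_1(\tau[x,y])$ is the signed count of steps $-1\to0$ on the route from $x$ to $y$, minus that of steps $0\to1$. This is the net number of arrivals at $0$, namely $\phi_0[y]-\phi_0[x]$, which settles $r=1$.

A closed walk makes each step as often, counted with sign, as its winding number says. So $\phi_1\dd=c$. In particular $c\dd=0$. Since $c$ is $g$-invariant, we also have $\phi_2\sigma=c$, which settles $r=2$. If \eqref{eq:stokes} holds for some $r\ge1$, then by \eqref{eq:cup} and the invariance of $c$,
\[
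 \phi_{r+1}\dd=(\phi_{r-1}\cup c)\dd=(\phi_rd_r)\cup c=(\phi_r\cup c)d_r=\phi_{r+2}d_{r+2}.
\]

For each $a\in D$, exactly $|a|$ routes of $a$ steps have $\phi_1\ne0$, and exactly $|a|$ digits $b\in D$ have $a+b\notin D$. This gives the number of patterns.
\end{proof}

\begin{example}\label{ex:balanced}
For $D=\{0,\dots,k-1\}$ the sum is $\binom k2$, and we recover the strongly alternating formula of \cite{HSSZ}.

The \emph{balanced system} belongs to $D=\{a:-k/2<a\le k/2\}$, where the sum is $\lfloor k^2/4\rfloor$. For odd $k$ its carry $c[x,y,z]$ is non-zero exactly if the triangle $xyz$ contains the center of the $k$-gon, and then it is the orientation of that triangle. For $k=3$ and $r=2$, the three patterns $[0,1,0]$, $[0,2,0]$, $[0,2,1]$ are thus replaced by $[0,1,2]$ and $[0,2,1]$, with coefficients $+1$ and $-1$.
\end{example}

\section{Coset-free labellings and \boldmath$\Z_k$-Tucker lemmas}\label{sec:labels}

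\begin{definition}
Let $\Delta_k$ be the simplicial complex of all subsets of $\Z_k$ that contain no coset of a non-trivial subgroup. A labelling $\ell\colon V(X)\to\Z_k\times\N$ is \emph{coset-free} if it is a simplicial map to the join $(\Delta_k)^{*\N}$.
\end{definition}

We turn oriented faces of $\Delta_k$ into sums of words by the usual device of iterated coning. A non-empty face $A$ has trivial stabilizer, so its translates are distinct. Hence there is a unique $a\in A$ that minimizes $\sum_{b\in A}2^{(b-a)\bmod k}$. Call it $\lambda(A)$; then $\lambda(gA)=g\lambda(A)$. Let $h$ send the empty face to the empty word, and for an oriented face $A$ put
\[
 h(A):=[\lambda(A)]\;h(\dd A).
\]
By \eqref{eq:leibniz} and induction on $|A|$ we have $\dd h(A)=h(\dd A)$. For a simplex of $(\Delta_k)^{*\N}$ whose parts $A_1,\dots,A_n$ are listed by increasing color, put
\[
 h(A_1*\dots*A_n):=h(A_1)\cdots h(A_n).
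\]
By \eqref{eq:leibniz}, this is an equivariant, augmentation preserving chain map to $S_\bullet$. We set $h^\ell:=h\circ\ell_\#$. For an admissible labelling all parts are single signs, and $h^\ell$ is the map of \cite{HSSZ}. In general one simplex may contribute several words.

\begin{theorem}[Combinatorial Stokes formula]\label{thm:stokes}
Let $\phi$ be any Stokes system, for instance the balanced one, and let $\ell$ be a coset-free labelling of $X$. Then
\[
 \phi_{r-1}\big(h^\ell(\dd x)\big)=\phi_r\big(d_r\,h^\ell(x)\big)\qquad\text{for all }x\in C_r(X),\ r\ge1 .
\]
The label space cannot be enlarged: a $\Z_k$-invariant complex $Y$ on the vertex set $\Z_k\times\N$ has an augmentation preserving $\Lambda$-chain map $C_\bullet(Y)\to M_\bullet$ if and only if $Y\subseteq(\Delta_k)^{*\N}$.
\end{theorem}

\begin{proof}
The formula and the ``if'' part hold because $h$ is an equivariant chain map. Suppose that $Y\not\subseteq(\Delta_k)^{*\N}$. Then $Y$ contains a simplex $B$ that is invariant under a subgroup $H$ of prime order. The complex $C_\bullet(B)$ is acyclic and $M_\bullet$ is free over $\Z[H]$. So there is an augmentation preserving $H$-chain map $M_\bullet\to C_\bullet(B)$, by \cite[Lemma~I.7.4]{Brown}. Composing it with a map $C_\bullet(Y)\to M_\bullet$ as in the statement would give a self-map of $M_\bullet$ that is $H$-homotopic to the identity and vanishes in large degrees. This contradicts $H_i(H;\Z)\ne0$ for odd $i$.
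\end{proof}

\begin{corollary}[Tucker lemma]
Let $\ell$ be an equivariant coset-free labelling of a $\Z_k$-complex $X$, and let $\phi$ be a Stokes system. Let $x_i\in C_i(X)$, $0\le i\le r$, satisfy $\dd x_i=d_ix_{i-1}$ for $i\ge1$. Then each number $\alpha_i:=\phi_i(\sigma h^\ell(x_i))$ is congruent modulo $k$ to the sum of the coefficients of $x_0$.
\end{corollary}

\begin{proof}
By \eqref{eq:stokes}, $\alpha_0$ is that sum, and $\alpha_i=\alpha_{i-1}$ for even $i>0$. For odd $i$ apply Lemma~\ref{lem:cong} with $n=k$.
\end{proof}

Suppose that $\widetilde H_i(X;\Z)=0$ for $i<r$. Since $\sigma\tau=0$, such chains can be chosen one after the other, starting from a vertex $x_0$. Then $\alpha_r\equiv1$, so some $r$-simplex has $r+1$ distinct labels. For $k=p$ prime, a weakly admissible equivariant labelling therefore uses at least $(r+1)/(p-1)$ colors. Applied to the barycentric subdivision of a join of skeleta of the $(p-1)$-simplex, this is the $\Z_p$-Tucker lemma \cite[Lemma~5.3]{Z}, derived in the way requested in \cite{HSSZ}.

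\section{Rainbow words and a second chain map}\label{sec:rainbow}

In this section $k$ is odd. For a prime $p\mid k$, let $C_1,\dots,C_m$ be the cosets of the subgroup of order $p$. Thus $m=k/p$, and we put $t=g^m$.

\begin{definition}[Rainbow words]
A word $[w_0,w_1,\dots]$ over one coset is \emph{rainbow} if for each $j\ge0$ those of the letters $w_{j(p-1)},\dots,w_{(j+1)(p-1)}$ that exist are distinct. A word $w$ over $\Z_k$ is \emph{$p$-rainbow} if for each $i$ the subword $w^{(i)}$ of its letters in $C_i$ is rainbow.
\end{definition}

\begin{proposition}\label{prop:rainbow}
There is a Stokes system each of whose patterns is $p$-rainbow for some prime $p\mid k$.
\end{proposition}

\begin{proof}
In this proof we grade words by their length. Fix a prime $p\mid k$ and a coset $C$. Let $E_\bullet$ be the exterior algebra over $\Z$ on the set $C$, with the differential $\dd$ that sends each letter to $1$. As $p$ is odd, $\omega=x\wedge tx\wedge\dots\wedge t^{p-1}x$ does not depend on $x\in C$. Define a cochain by
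\[
 w_0\wedge\dots\wedge w_{p-1}=\sign[w_0,\dots,w_{p-1}]\;\omega .
\]
Since $E_{p+1}=0$, we have $\sign\circ\,\dd=0$. Let $P(C)$ be the periodic complex
\[
 \cdots\to E_{p-1}\to\dots\to E_1\to E_{p-1}\to\dots\to E_1\to E_0 ,
\]
in which the maps $E_1\to E_{p-1}$ send each letter to $\dd\omega$ and all other maps are $\dd$. For a word $w$ of length $n$ over $C$, define $\beta(w)\in P(C)_n$ by
\[
 \beta(w):=\begin{cases}
 w_0\wedge\dots\wedge w_{n-1}&\text{if }n<p,\\
 \sign[w_0,\dots,w_{p-1}]\;\beta[w_{p-1},\dots,w_{n-1}]&\text{if }n\ge p .
 \end{cases}
\]
This vanishes unless $w$ is rainbow. For $n\le p$ the identity $\beta(\dd w)=\dd\beta(w)$ is immediate. For $n>p$ it follows by induction from \eqref{eq:cup}, because $\sign$ is a cocycle of even degree.

Now let $Q=P(C_1)\otimes\dots\otimes P(C_m)$. Translations respect the elements $\omega$, so $\Z_k$ acts on $Q$, permuting the factors with the Koszul sign rule. Consider the map $w\mapsto\pm\,w^{(1)}\otimes\dots\otimes w^{(m)}$, where the sign is that of the sorting permutation. It is a homomorphism of graded algebras, and it commutes with $\dd$ and $g$ on letters, hence on all words. Following it by $\beta\otimes\dots\otimes\beta$ gives an equivariant chain map
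\[
 \beta_p\colon S_{\bullet-1}\to Q_\bullet
\]
that fixes $Q_0=\Z$ and kills all words that are not $p$-rainbow.

For $n\ge1$, the group $\Z_k$ permutes the monomial basis of $Q_n$ up to sign. Each basis element involves a non-empty proper subset of some $C_i$, and $t$ moves this subset within $C_i$. Every non-trivial subgroup of the Sylow $p$-subgroup $G_p$ contains $t$. Therefore $Q_n$ is free over $\Z[G_p]$, and \cite[Lemma~I.7.4]{Brown} gives an augmentation preserving $G_p$-chain map $\gamma\colon Q_{\bullet+1}\to M_\bullet$. The map
\[
 f^{(p)}:=\sum_{a\in\Z_k/G_p}g^a\gamma g^{-a}\circ\beta_p\colon\ S_\bullet\to M_\bullet
\]
is a $\Lambda$-chain map that multiplies the augmentation by the index $m_p$ of $G_p$. These indices have no common prime factor. Choose integers $n_p$ with $\sum_pn_pm_p=1$. Then $\sum_pn_pf^{(p)}$ defines the required Stokes system.
\end{proof}

\begin{corollary}\label{cor:upper}
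If $k$ is odd with smallest prime factor $p$, then $\mu_r(k)\le C_k(\rho_pk)^r$.
\end{corollary}

\begin{proof}
First let $p$ be any prime factor. Over one coset there are at most $p!\,(p\rho_p)^n$ rainbow words of length $n$. By the multinomial theorem, there are at most $(p!)^m(mp\rho_p)^n=(p!)^m(\rho_pk)^n$ words of length $n$ that are $p$-rainbow.

It remains to see that $\log\rho_n=\frac1{n-1}\sum_{j=1}^{n-1}\log\frac jn$ decreases with the integer $n\ge2$. By concavity,
\[
 \log\tfrac jn\ \ge\ \tfrac{n-j}n\log\tfrac j{n+1}+\tfrac jn\log\tfrac{j+1}{n+1},
\]
and summing over $j$ gives $\rho_n\ge\rho_{n+1}$.
\end{proof}

\section{Lower bounds for the number of patterns}\label{sec:lower}

Fix a Stokes system $\phi$, a dimension $r\ge1$ and a prime $p\mid k$. Put $s=\lceil r/2\rceil$, $m=k/p$, $t=g^m$ and $N=1+t+\dots+t^{p-1}$.

\begin{lemma}\label{lem:psi}
There is a homomorphism $\psi\colon S_{2s-1}\to\Z$, non-zero on at most as many words as $\phi_r$, with the following properties.
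\begin{enumerate}
\item[(a)] $\psi(gy)=\psi(y)$ for every cycle $y$.
\item[(b)] If $e_i\in S_1$ and $v_i\in S_0$ satisfy $\dd e_i=(t-1)v_i$ for $1\le i\le s$, then
\[
 \psi\big((Ne_1)\cdots(Ne_s)\big)\equiv(\dd v_1)\cdots(\dd v_s)\pmod p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $r$ take $\psi=\phi_r$. For even $r$ take $\psi(w)=\phi_r(\sigma([0]w))$. The words $[0]w$ lie in different orbits, so the support does not grow. A cycle $y$ equals $\dd([0]y)$, so in both cases $\psi$ agrees with $\phi_{2s-1}$ on cycles. Writing $y=\dd x$ gives $\psi(y)=\phi_{2s}(\sigma x)$, which proves (a).

For (b), let $y$ be a $t$-invariant cycle of length $2i\ge0$, and let $\dd e=(t-1)v$. Then $(Ne)y=N(ey)$ is again a $t$-invariant cycle, and $\dd(ey)=(t-1)(vy)$. Lemma~\ref{lem:cong} and \eqref{eq:stokes} give
\[
 \phi_{2i+1}\big((Ne)y\big)\equiv\phi_{2i}\big(\sigma(vy)\big)=\phi_{2i-1}\big(\dd(vy)\big)=(\dd v)\,\phi_{2i-1}(y)\pmod p .
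\]
Apply this $s$ times, starting from the empty word.
\end{proof}

In particular, for letters $b,b'$ we may use
\begin{equation}\label{eq:e}
 e=[b+m,\,b']-[b,\,b'],\qquad v=-[b],\qquad \dd v=-1 .
\end{equation}

\begin{proposition}\label{prop:exact}
If $k$ is even, then $\mu_r(k)\ge(k/2)^{2s}$. If $k$ is prime, then $\mu_r(k)\ge(k-1)^s$.
\end{proposition}

\begin{proof}
For even $k$ take $p=2$. With the chains \eqref{eq:e}, the cycle in Lemma~\ref{lem:psi}(b) is supported on a box $\prod_{i=1}^{2s}\{b_i,b_i+m\}$, and $\psi$ is odd on it. There are $(k/2)^{2s}$ disjoint such boxes.

For $k=p$ and $1\le a<p$, take $e=[0,a]$ and $v=[0]+\dots+[a-1]$. Then $Ne=\sum_x[x,x+a]$ and $\dd v=a\not\equiv0$. The $(p-1)^s$ resulting cycles have disjoint supports, and $\psi$ vanishes on none of them.
\end{proof}

For the general bound we replace disjoint cycles by a rank estimate. Let $p$ be odd from now on. We need some standard facts about finite-dimensional modules over $\F_p[t]/(t^p-1)$.

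For $0\le i\le p$, let $J_i$ be the space of polynomial functions $\F_p\to\F_p$ of degree less than $i$, with $t$ acting by translation. The indecomposable modules are $J_1,\dots,J_p$. Among them $J_p$ is free, and $J_{p-1}$ consists of the functions with sum zero. One has
\[
 J_2\otimes J_i\cong J_{i-1}\oplus J_{i+1}\quad(1\le i<p),\qquad J_2\otimes J_p\cong J_p\oplus J_p,
\]
see Green \cite{Green}. The \emph{quantum dimension} $q$ is the function that is additive on direct sums and satisfies
\[
 q(J_i)=\frac{\sin(i\pi/p)}{\sin(\pi/p)} .
\]
The rules above give $q(J_2\otimes W)=q(J_2)q(W)$, and then $q(J_i\otimes W)=q(J_i)q(W)$ by induction on $i$. So $q$ is multiplicative. Moreover $0\le q(W)\le\dim W$, and $q(W)=0$ exactly if $W$ is free. Finally, Higman's criterion \cite{Hig} says that $W$ is free if its identity map has the form $\sum_{i=0}^{p-1}t^{-i}Lt^i$ for a linear map $L$.

\begin{lemma}\label{lem:rank}
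Let $L$ be a linear endomorphism of a module $U$, and let $T=1+\sum_{i=0}^{p-1}t^{-i}Lt^i$. Then $\rank T\ge q(U)$.
\end{lemma}

\begin{proof}
The map $T$ commutes with $t$. By Fitting's lemma, $U=U'\oplus U''$ as a module, with $T$ invertible on $U'$ and nilpotent on $U''$. On $U''$ the module automorphism $T-1$ equals $\sum_it^{-i}L''t^i$, where $L''$ is $L$ followed by the projection to $U''$. After multiplying by $(T-1)^{-1}$, Higman's criterion shows that $U''$ is free. Hence $\rank T\ge\dim U'\ge q(U')=q(U)$.
\end{proof}

\begin{theorem}\label{thm:rank}
If $p$ is an odd prime factor of $k$ and $1\le j<p/2$, then
\[
 \mu_r(k)\ \ge\ \left(\frac{k^2}{2jp}\cdot\frac{\sin^2(j\pi/p)}{\sin^2(\pi/p)}\right)^{s}.
\]
\end{theorem}

\begin{proof}
Fix a word $b\in(\Z_k)^{2s}$. For a function $F\colon\F_p^{2s}\to\F_p$ put
\[
 \Psi(F):=\sum_{y\in\F_p^{2s}}F(y)\,\psi(b+my)\ \in\ \F_p .
\]
The operator $t$ acts on such functions by translating all variables by $1$.

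\smallskip\noindent\emph{Step 1: Comparison with the balanced system.}
The module $Z=J_{p-1}^{\otimes2s}$ is spanned by functions that correspond to cycles of the form $\prod_i([x_i]-[x_i'])$. So $\Psi$ is $t$-invariant on $Z$, by Lemma~\ref{lem:psi}(a). Let $o(y_1,y_2)$ be $1$ if $y_1=y_2+1$, be $-1$ if $y_1=y_2$, and be $0$ otherwise. Then $\zeta=o^{\otimes s}$ is an invariant element of $Z$. By Lemma~\ref{lem:psi}(b) and \eqref{eq:e}, we have $\Psi(\zeta)=(-1)^s$.

Let $\kappa$ be the functional obtained in the same way from the balanced system for $\Z_p$, with $r=1$ and $b=(0,0)$. Then $\Psi_0=\kappa^{\otimes s}$ is also invariant on $Z$, and $\Psi_0(\zeta)=(-1)^s$. Thus $Z=\F_p\zeta\oplus K$ as a module, where $K=Z\cap\ker\Psi_0$. Since $q(Z)=1$, the module $K$ is free. The invariant functional $\Psi-\Psi_0$ vanishes on $\zeta$, and an invariant functional on a free module factors through $N$. Hence there is a linear functional $\eta$ on $Z$ with
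\begin{equation}\label{eq:eta}
 \Psi=\Psi_0+\eta\circ N\qquad\text{on }Z .
\end{equation}

\noindent\emph{Step 2: A non-degenerate form.}
Let $B=\{-j+1,\dots,j\}\subset\F_p$ and
\[
 \theta(y):=\prod_{i=1}^s\ \prod_{a\in\F_p\setminus B}(y_{2i}-y_{2i-1}-a).
\]
This function is invariant, has degree $p-2j$ in each variable, and is non-zero at exactly $(2jp)^s$ points. For $F,F'\in U:=J_j^{\otimes2s}$, the product $\theta FF'$ has degree at most $p-2$ in each variable and so lies in $Z$. Therefore
\[
 \langle F,F'\rangle:=\Psi_0(\theta FF')
\]
is an invariant bilinear form on $U$. We claim that it is non-degenerate. As it is a tensor power, we may assume $s=1$.

The form is then $\sum_{y\in A}c_yF(y)F'(y)$ with all $c_y\ne0$. By the definition of $\phi_1$, the set $A$ consists of the points
\[
 (-u,\,1+v)\ \text{ with }u+v<j\qquad\text{and}\qquad(1+u,\,-v)\ \text{ with }u+v<j-1,
\]
for integers $u,v\ge0$. These are two triangular arrays, of sides $j$ and $j-1$, that share no row or column. Since $|A|=j^2=\dim U$, it suffices to show that a polynomial of degree less than $j$ in each variable that vanishes on two such arrays is zero.

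Such a polynomial has $j$ zeros on the longest row and $j$ zeros on the longest column. It is thus divisible by the two corresponding linear factors, which for $j=1$ forces it to be zero. For $j>1$ the quotient has degree less than $j-1$ in each variable, and it vanishes on the remaining arrays, of sides $j-2$ and $j-1$. The claim follows by induction.

\smallskip\noindent\emph{Step 3: Rank and averaging.}
Define linear maps $T,L\colon U\to U$ by
\[
 \langle TF,F'\rangle=\Psi(\theta FF'),\qquad \langle LF,F'\rangle=\eta(\theta FF').
\]
Invariance gives $\langle t^{-i}Lt^iF,F'\rangle=\eta(t^i(\theta FF'))$, so \eqref{eq:eta} says that $T=1+\sum_it^{-i}Lt^i$. By Lemma~\ref{lem:rank}, $\rank T\ge q(J_j)^{2s}$.

On the other hand, $\Psi(\theta FF')$ is a sum of forms of rank at most one, one for each $y$ with $\theta(y)\ne0$ and $\psi(b+my)\ne0$. So for every $b$ there are at least $q(J_j)^{2s}$ such $y$. Summing over the $k^{2s}$ words $b$ counts each word in the support of $\psi$ exactly $(2jp)^s$ times. This gives the stated bound.
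\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:digits} together with Example~\ref{ex:balanced}.

For even $k$, both bounds in (iii) follow from (i) and Proposition~\ref{prop:exact}. For odd $k$, the upper bound is Corollary~\ref{cor:upper}. For the lower bound take $j=\lceil p/3\rceil$, so that $x=j/p$ lies in $[\frac13,\frac37]$. Theorem~\ref{thm:rank} and $\sin(\pi/p)\le\pi/p$ give
\[
 \mu_r(k)\ \ge\ k^{2s}\Big(\frac{\sin^2\pi x}{2\pi^2x}\Big)^{s}.
\]
The function in parentheses is log-concave, since its logarithm has second derivative $x^{-2}-2\pi^2/\sin^2\pi x<0$. Its values at $\frac13$ and $\frac37$ are $0.113\ldots$ and $0.112\ldots$. So it exceeds $\frac19$ on the whole interval.

In (ii), equality for even $k$ and for $k=3$ follows from (i) and Proposition~\ref{prop:exact}. For odd $k\ge5$ we have
\[
 (\rho_pk)^2\le(\rho_3k)^2=\tfrac29k^2<\tfrac14(k^2-1).
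\]
By (iii), $\mu_r(k)<\lfloor k^2/4\rfloor^s$ for all large $r$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}
\bibitem{Ali} M.~Alishahi, Colorful subhypergraphs in uniform hypergraphs, \emph{Electron. J. Combin.} 24(1) (2017), P1.23.
\bibitem{Alon} N.~Alon, Minimizing the number of carries in addition, \emph{SIAM J. Discrete Math.} 27 (2013); arXiv:1209.1131.
\bibitem{Brown} K.~S. Brown, \emph{Cohomology of Groups}, Springer, 1982.
\bibitem{BLN} B.~Bukh, P.-S. Loh and G.~Nivasch, Classifying unavoidable Tverberg partitions, \emph{J. Comput. Geom.} 8 (2017).
\bibitem{CM} F.~Cantero-Mor\'an and A.~Medina-Mardones, Connected power operations and simplicial Poincar\'e duality, arXiv:2402.00826.
\bibitem{DSS} P.~Diaconis, X.~Shao and K.~Soundararajan, Carries, group theory, and additive combinatorics, \emph{Amer. Math. Monthly} 121 (2014); arXiv:1309.0434.
\bibitem{Fan52} K.~Fan, A generalization of Tucker's combinatorial lemma with topological applications, \emph{Ann. of Math.} 56 (1952), 431--437.
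\bibitem{Fan67} K.~Fan, Simplicial maps from an orientable $n$-pseudomanifold into $S^m$ with the octahedral triangulation, \emph{J. Combin. Theory} 2 (1967), 588--602.
\bibitem{FW} F.~Frick and Z.~Wellner, Covering and labeling generalizations of the Borsuk--Ulam theorem, arXiv:2509.07247.
\bibitem{Green} J.~A. Green, The modular representation algebra of a finite group, \emph{Illinois J. Math.} 6 (1962), 607--619.
\bibitem{HSSZ} B.~Hanke, R.~Sanyal, C.~Schultz and G.~M. Ziegler, Combinatorial Stokes formulas via minimal resolutions, \emph{J. Combin. Theory Ser. A} 116 (2009); numbering as in arXiv:0710.0050.
\bibitem{Hig} D.~G. Higman, Modules with a group of operators, \emph{Duke Math. J.} 21 (1954), 369--376.
\bibitem{Meu} F.~Meunier, Colorful subhypergraphs in Kneser hypergraphs, \emph{Electron. J. Combin.} 21(1) (2014), P1.8.
\bibitem{MP} S.~Mukherjee and P.~C. Pramanik, Combinatorial degree version of a generalized $\Z_p$-Tucker's lemma with a combinatorial proof, arXiv:2511.10319.
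\bibitem{Pra} P.~C. Pramanik, A combinatorial Dold theorem with a combinatorial proof, arXiv:2612.13068.
\bibitem{VZ} A.~Vu\v ci\'c and R.~T. \v Zivaljevi\'c, Note on a conjecture of Sierksma, \emph{Discrete Comput. Geom.} 9 (1993), 339--349.
\bibitem{Z} G.~M. Ziegler, Generalized Kneser coloring theorems with combinatorial proofs, \emph{Invent. Math.} 147 (2002), 671--691.
\bibitem{Tv} \emph{Asymptotically sharp bounds for the number of Tverberg partitions}, preprint, arXiv:2612.22686.
\end{thebibliography}
\end{small}

\end{document}
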